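\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RGf}{\mathcal{R}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{Perimeter Generating Functions For All Moments Of The Radius Of
Gyration Of Convex Polygons In Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A triangular matrix equation is shown to determine the perimeter generating
function of every moment of the squared radius of gyration of convex polygons
on $\ZZ^d$, for every $d$. Each of these functions is a quotient of D-finite
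series. The zeroth moment confirms a conjecture of Bousquet-M\'elou and
Guttmann. In the plane all moments are algebraic, and for staircase polygons
the mean is given in closed form in every dimension. For convex polygons of
perimeter $N$ the squared radius of gyration is asymptotic to $N^2/(48d)$, and
its fluctuations, of order $N^{3/2}$, follow an explicit non-Gaussian law.
\end{abstract}

\section{Introduction}

Self-avoiding polygons are the standard lattice model of ring polymers. Their
enumeration remains open, and most of what is known exactly concerns planar
polygons that obey some convexity condition. Exact results on the size of the
polygons are scarcer than results on their number, and so are results in more
than two dimensions.

A self-avoiding polygon on $\ZZ^d$, taken up to translation, is {\em convex}
if its perimeter is twice the sum of the side lengths of its bounding box.
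Equivalently, each coordinate changes direction at most twice in one circuit
of the polygon. It is {\em directed and convex} if it also visits the corner
of the box where all coordinates are least, and it is a {\em staircase}
polygon if it visits the opposite corner too. A polygon with vertices
$\omega_1,\dots,\omega_N$, where $N=2n$, has squared radius of gyration
$R^2=r/N^2$, with
\begin{equation}\label{eq:r}
r=\sum_{s<s'}|\omega_s-\omega_{s'}|^2
 =N\sum_s|\omega_s|^2-\Big|\sum_s\omega_s\Big|^2 .
\end{equation}
For each of the three families we study the series
\begin{equation}
\RGf_{d,k}(x)=\sum_{\text{polygons}} r^k x^n,\qquad k=0,1,2,\dots
\end{equation}
The exponents $\alpha$ and $\nu$ are defined as usual: the number of polygons
grows like $\mu^NN^{\alpha-3}$ and the mean of $R^2$ like $N^{2\nu}$.

Delest and Viennot \cite{DV} found $\RGf_{2,0}$ for convex polygons, and Lin
and Chang \cite{LC} showed that $\nu=1$ in the plane. Jensen \cite{J05}
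conjectured $\RGf_{2,1}$ for six planar families from series expansions. Lin
proved the formulas for the three rational families \cite{L06} and, as far as
we are aware, treated the others in later work. We claim no novelty for these
planar means. In higher dimensions Guttmann and Prellberg \cite{GP} counted
staircase polygons in terms of
\begin{equation}\label{eq:Z}
Z_d(x)=\sum_{n_1,\dots,n_d\ge0}
\binom{n_1+\dots+n_d}{n_1,\dots,n_d}^{2}x^{n_1+\dots+n_d}.
\end{equation}
Here $Z_0=1$, $Z_1=1/(1-x)$ and $Z_2=(1-4x)^{-1/2}$. Bousquet-M\'elou and
Guttmann \cite{BMG} obtained $\RGf_{3,0}$ for convex polygons by
inclusion--exclusion. Their method applies in principle to any $d$ but becomes
very cumbersome beyond $d=3$. It led them to suggest that $\RGf_{d,0}$ is
always a quotient of D-finite series, that is, of solutions of linear
differential equations with polynomial coefficients. We know of no proof of
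this conjecture, and of no exact result on the radius of gyration of these
polygons for $d\ge3$ or $k\ge2$.

Here we treat all $d$ and all $k$ at once. Section~\ref{sec:enum} derives a
matrix equation for the weighted polygons. Section~\ref{sec:sol} solves it,
proves the conjecture together with its extension to all moments, and gives
more explicit results for planar polygons and for staircase polygons.
Section~\ref{sec:law} gives the exponents, the amplitudes and the limit law.

\section{Enumeration by a matrix equation}\label{sec:enum}

A walk from the origin is a word $w$ in the letters $\pm e_1,\dots,\pm e_d$.
Its position after $s$ steps is $\omega_s$, and the letters $\pm e_i$ are its
{\em $i$-steps}. Call $w$ {\em admissible} if, for every $i$, the $i$-steps
change sign at most twice from left to right. The number of sign changes round
a cycle is even, so for a closed word this is the same as at most two changes
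cyclically. A nonempty closed word is {\em simple} if it has no other nonempty
closed factor, or equivalently if $\omega_1,\dots,\omega_{|w|}$ are distinct.
The simple admissible words are thus the rooted oriented convex polygons and
the two-step words $a(-a)$. By a factor we always mean a factor at a given
position.

\begin{lemma}\label{lem:disjoint}
Two distinct simple factors of a closed admissible word have no step in
common.
\end{lemma}

\begin{proof}
Neither factor can contain the other. If they share a step, they therefore run
from $s_1$ to $s_3$ and from $s_2$ to $s_4$, with $s_1<s_2<s_3<s_4$. The first
is simple, so $\omega_{s_1}$ and $\omega_{s_2}$ differ in some coordinate.
That coordinate alternates between two values at $s_1,s_2,s_3,s_4$. It must
then change direction at least four times round the closed walk, which is
impossible.
\end{proof}

Give each letter $a$ a square matrix $\pi(a)$ over $\QQ$, and let $\pi(w)$ be
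the ordered product along $w$. Assume that
\begin{itemize}
\item[(A)] $\pi(w)=0$ whenever $w$ is not admissible.
\end{itemize}
Put $x=t^2$ and $z^a=z_1^{a_1}\cdots z_d^{a_d}$, and define
\[
K=t\sum_a\pi(a)z^a,\qquad P=\sum_{w\text{ simple}}\pi(w)t^{|w|}.
\]
Let $P^{(a)}$ be the part of $P$ that comes from words with first letter $a$.
All series are formal in $t$, and $\CT$ denotes the constant term in
$z_1,\dots,z_d$.

\begin{proposition}\label{prop:main}
Under {\rm(A)},
\begin{align}
\CT\,(I+P-K)^{-1}&=I,\label{eq:main}\\
\CT\big[t\,\pi(a)z^a(I+P-K)^{-1}\big]&=P^{(a)}.\label{eq:root}
\end{align}
\end{proposition}

\begin{proof}
Expanding the geometric series gives
\[
\sum_{m\ge0}(K-P)^m=\sum_v\chi(v)\,\pi(v)\,t^{|v|}z^{\omega_{|v|}},
\]
where $\chi(v)$ is the sum of $(-1)^{|F|}$ over all sets $F$ of simple factors
of $v$ no two of which share a step. Suppose $v$ is a factor of a closed
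admissible word. By lemma~\ref{lem:disjoint} every set of simple factors of
$v$ qualifies. Hence $\chi(v)=1$ if $v$ has no simple factor, and $\chi(v)=0$
otherwise. A shortest nonempty closed factor is simple, so $\chi(v)=1$ exactly
when $v$ is self-avoiding.

By (A), only closed admissible words $v$ contribute to \eqref{eq:main}, and of
these only the empty word is self-avoiding. Only closed admissible words $av$
contribute to \eqref{eq:root}, and $v$ is self-avoiding exactly when $av$ is
simple.
\end{proof}

This is the cluster method of Goulden and Jackson \cite{GJ} in a situation
where the forbidden factors cannot overlap. Inclusion--exclusion over loops is
also the basis of \cite{BMG}. The gain here is that a single equation takes
care of all the ways in which loops can be nested.

We now choose $\pi$ so that it records both convexity and $r^k$. For convexity
we use states $(\sigma,\tau)\in\{\pm1\}^d\times\{0,1,2\}^d$. The letter
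$\sigma_ie_i$ leaves the state unchanged. The letter $-\sigma_ie_i$ reverses
$\sigma_i$ and adds $1$ to $\tau_i$, and it is forbidden if $\tau_i=2$. Let
$\delta(a)$ be the $0$--$1$ transition matrix of the letter $a$. Clearly
$\delta$ satisfies (A).

For the radius of gyration we carry partial sums along the walk, as is done
for $k=1$ in the transfer matrix algorithm of \cite{J00}. Attach to a word of
length $\ell$ the data
$\xi=(\ell,y,y',y'')=(\ell,\omega_\ell,\sum_s\omega_s,\sum_s|\omega_s|^2)$.
Appending $a$ turns $\xi$ into
\[
\xi\cdot a=(\ell+1,\ y+a,\ y'+y+a,\ y''+|y+a|^2).
\]
Give $\ell$, the components of $y$, the components of $y'$, and $y''$ the
degrees $1,1,2,3$. On polynomials of degree at most $4k$, the map
$(T_aF)(\xi)=F(\xi\cdot a)$ is the identity plus a map that lowers degree. We
regard $T_a$ as a matrix indexed by monomials $m$, with the images as columns.
By \eqref{eq:r}, $r=\ell y''-|y'|^2$ has degree $4$. Write
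$r^k=\sum_m\rho_m m$. Since $(T_{w_1}\cdots T_{w_N}F)(0)$ is the value of $F$
on the data of $w$,
\begin{equation}\label{eq:rk}
r(w)^k=\sum_m\rho_m\,(T_{w_1}\cdots T_{w_N})_{1,m}.
\end{equation}

Take $\pi(a)=\delta(a)\otimes T_a$. Give the index $p=(\sigma,\tau,m)$ the
sign vector $\sigma(p)=\sigma$ and the height $h(p)=\sum_i\tau_i+\deg m$,
which lies between $0$ and $2d+4k$. Then (A) holds, and so does
\begin{itemize}
\item[(B)] $\pi(a)_{pp}$ is $1$ if $a\in\{\sigma_1(p)e_1,\dots,\sigma_d(p)e_d\}$
and $0$ otherwise; and if $\pi(a)_{pq}\ne0$ with $p\ne q$, then $h(p)<h(q)$.
\end{itemize}

It remains to read off the polygons. A star will mean that we count only those
which use all $d$ axes, so that
$\RGf_{d,k}=\sum_{j=2}^d\binom dj\RGf^*_{j,k}$. An oriented convex polygon has
exactly one step that leaves the lowest level of the first coordinate. Start
the word with this step, and let $\sigma_i$ be the sign of its last $i$-step.
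The words obtained are precisely the simple words that begin with $e_1$ and
lead from $(\sigma,\mathbf0)$ to $(\sigma,\mathbf2)$ for some $\sigma$ with
$\sigma_1=-1$. Each polygon has two orientations, so
\begin{equation}\label{eq:readconvex}
\RGf^{*\,\rm Convex}_{d,k}=\frac12\sum_{\sigma:\,\sigma_1=-1}\ \sum_m
\rho_m\,P^{(e_1)}_{(\sigma,\mathbf0,1),(\sigma,\mathbf2,m)} .
\end{equation}
Directed and convex polygons are rooted at their lowest corner, which gives
\begin{equation}\label{eq:readdir}
\RGf^{*\,\rm DirConv}_{d,k}=\frac12\sum_m
\rho_m\,P_{(\mathbf1,\mathbf0,1),(-\mathbf1,\mathbf1,m)} .
\end{equation}
For staircase polygons replace $\delta$ by a two-state version, with states
$+$ and $-$ of sign vectors $\pm\mathbf1$ and heights $0$ and $1$. Positive
letters lead from $+$ to $+$ and are forbidden at $-$. Negative letters lead
from either state to $-$. Conditions (A) and (B) still hold. The $d$ words
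$e_i(-e_i)$ have $r=1$, so
\begin{equation}\label{eq:readstair}
\RGf^{\rm Stair}_{d,k}=\frac12\Big(\sum_m\rho_m\,P_{(+,1),(-,m)}-dx\Big).
\end{equation}

\section{The exact generating functions}\label{sec:sol}

We solve \eqref{eq:main} one entry at a time. For a sign vector $\sigma$ put
\[
G_\sigma=\frac1{1-t(z_1^{\sigma_1}+\dots+z_d^{\sigma_d})},
\]
and write $G_p$ for $G_{\sigma(p)}$. Let $J$ be the off-diagonal part of $K$.
By (B) the diagonal of $I-K$ has entries $1/G_p$. The diagonal of $P$ is zero,
because a nonempty closed word contains two opposite letters. The nonzero
entries of $J$ and $P$ therefore raise the height, and for $p\ne q$
\begin{equation}\label{eq:chain}
(I+P-K)^{-1}_{pq}=\sum_{l\ge1}\ \sum_{p=p_0,\dots,p_l=q}
G_{p_0}\prod_{i=1}^l(J-P)_{p_{i-1}p_i}G_{p_i},
\end{equation}
a finite sum over chains of strictly increasing height.

The series $\CT[G_pG_q]$ counts closed words made of two directed pieces. An
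axis on which $\sigma(p)$ and $\sigma(q)$ agree cannot be used, and on every
other axis the two pieces have equally many steps. Thus
$\CT[G_pG_q]=Z_{j(p,q)}(x)$, where $j(p,q)$ is the number of axes on which the
signs differ. Since $P$ does not depend on $z$, equation \eqref{eq:main}
becomes
\begin{equation}\label{eq:rec}
Z_{j(p,q)}\,P_{pq}=\CT[G_pJ_{pq}G_q]+\sum_{l\ge2}\ \sum_{p=p_0,\dots,p_l=q}
\CT\Big[G_{p_0}\prod_{i=1}^l(J-P)_{p_{i-1}p_i}G_{p_i}\Big].
\end{equation}
Only entries of $P$ with a smaller height difference appear on the right, so
this is a finite recursion. For staircase polygons with $k=0$ it reads
$Z_dP_{+-}=Z_d-1$, which is the result of \cite{GP}.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $k\ge0$. For convex polygons, for directed and convex
polygons, and for staircase polygons,
\[
\RGf_{d,k}(x)=\frac{D(x)}{\big(Z_3(x)Z_4(x)\cdots Z_d(x)\big)^{4d+8k}},
\]
where $D$ is a D-finite series that can be obtained in finitely many steps
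from \eqref{eq:root} and \eqref{eq:readconvex}--\eqref{eq:rec}. In particular
$\RGf_{d,k}$ is a quotient of two D-finite series.
\end{theorem}

\begin{proof}
Let $\DD$ be the $\QQ$-algebra generated by the series
\begin{equation}\label{eq:gen}
\CT\big[t^mz^{a^{(1)}+\dots+a^{(m)}}G_{\sigma^{(1)}}\cdots G_{\sigma^{(l)}}\big],
\end{equation}
where the $a^{(i)}$ are letters and the $\sigma^{(i)}$ are sign vectors. They
count closed words, so they are series in $x=t^2$. If $t$ is replaced by
$tz_1\cdots z_d$, the bracket becomes a rational power series in
$t,z_1,\dots,z_d$ whose diagonal is \eqref{eq:gen}. Diagonals of rational
power series are D-finite \cite{Lip}. D-finiteness is preserved by sums,
products and algebraic substitutions \cite{Sta}. Hence every element of $\DD$
is D-finite in $x$. Note that $Z_1,\dots,Z_d\in\DD$.

Put $\Pi=Z_1\cdots Z_d$. We claim that $\Pi^{2\Delta-1}P_{pq}\in\DD$ whenever
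$\Delta=h(q)-h(p)\ge1$. Take the entries of $P$ outside the constant terms in
\eqref{eq:rec}. What stays inside is a linear combination of the series
\eqref{eq:gen}. By induction, a chain of $l\ge2$ steps needs at most the power
$2\Delta-l\le2\Delta-2$ of $\Pi$ to bring it into $\DD$. Dividing by
$Z_{j(p,q)}$ needs one more power, which proves the claim.

By \eqref{eq:root} and \eqref{eq:chain}, the entries of $\Pi^{4d+8k}P^{(a)}$
lie in $\DD$, as do those of $\Pi^{4d+8k}P$. Now apply
\eqref{eq:readconvex}--\eqref{eq:readstair} in each dimension $j\le d$.
Finally $1/Z_1$ and $1/Z_2$ are D-finite, so they can be moved into the
numerator.
\end{proof}

For $k=0$ and convex polygons this is the statement conjectured in \cite{BMG}.

In the plane, Jensen \cite{J05} found his formulas by fitting series to
combinations of $1$ and $\sqrt{1-4x}$ with rational coefficients. Such a form
is correct for every moment.

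\begin{theorem}\label{thm:plane}
For each of the three families and every $k\ge0$,
\[
\RGf_{2,k}(x)=A_k(x)+B_k(x)\sqrt{1-4x},
\]
where $A_k,B_k\in\QQ(x)$ have no finite poles other than $0$, $1/4$ and $1$.
\end{theorem}

\begin{proof}
Let $\mathcal S=\QQ[t^{\pm1},(1-t^2)^{-1},(1-4t^2)^{-1/2}]$. This ring
contains $1/Z_1$ and $1/Z_2$, and it is stable under $t\,{\rm d}/{\rm d}t$. It
suffices to show that $\CT[z^\beta\prod_\sigma G_\sigma^{m_\sigma}]\in\mathcal S$
for all $\beta\in\ZZ^2$ and $m_\sigma\ge0$. For then $\RGf_{2,k}\in\mathcal S$,
and taking the even part in $t$ gives the stated form.

Work in $\QQ[t^{\pm1},z_1^{\pm1},z_2^{\pm1}]$ modulo the ideal generated by
$1/G_{++}$, $1/G_{+-}$ and $1/G_{-+}$. There $z_1^2=z_2^2=1$ and
$t(z_1+z_2)=1$. Hence $(z_1+z_2)^3=4(z_1+z_2)$, and so $1=4t^2$. By symmetry,
for any three distinct sign vectors we can write $1=\sum c_\sigma/G_\sigma$,
summed over those three, with $c_\sigma$ Laurent polynomials in $z$ over
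$\mathcal S$. Multiplying repeatedly by such identities, we reduce to terms
that contain at most two different $G_\sigma$. Up to symmetry there are two
cases.

The first is $z^\beta G_{++}^aG_{+-}^b$ with $a,b\ge0$. Its constant term in
$z_1$ is a finite $\QQ[t]$-linear combination of terms
$z_2^{\beta_2}(1-tz_2)^{-a'}(1-t/z_2)^{-b'}$. The identity
$1-t^2=(1-tz_2)+tz_2(1-t/z_2)$ reduces these to terms with $a'=0$ or $b'=0$,
whose constant terms are multiples of powers of $t$.

The second is $z^\beta G_{++}^aG_{--}^b$ with $a,b\ge1$. Expand both factors
and use $1/z_1+1/z_2=(z_1+z_2)/(z_1z_2)$. Apart from finitely many terms, the
constant term is $\sum_l q(l)\binom l{(l+c)/2}t^l$, where $q$ is a polynomial,
$c=\beta_2-\beta_1$, and $l$ has the parity of $c$. This lies in $\mathcal S$
because
\[
\sum_l\binom l{(l+c)/2}t^l=\frac1{\sqrt{1-4t^2}}
\Big(\frac{1-\sqrt{1-4t^2}}{2t}\Big)^{|c|}.\qedhere
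\]
\end{proof}

For staircase polygons the mean can be written out in every dimension. Put
$Z=Z_d$, $\theta=x\,{\rm d}/{\rm d}x$, $L=\theta Z/Z$ and $Y=(dx-1/d)Z$, and
define
\begin{align*}
H&=\tfrac13\theta(\theta+1)\big[(1-dx)Z\big], &
Q_0&=4\theta^2Y,\\
Q_1&=\tfrac23\theta(2\theta^2+1)Y+H, &
Q_2&=\tfrac13\theta^2(\theta^2+2)Y+\tfrac12\theta H.
\end{align*}

\begin{theorem}\label{thm:stair}
For every $d\ge2$,
\begin{equation}\label{eq:stair}
\RGf^{\rm Stair}_{d,1}=-\frac{dx}2-\frac{\theta^2(\theta^2+2)}{6d}\,\frac1Z
+\frac{Q_2-2LQ_1+L^2Q_0}{2Z^2}+\frac12\,\theta\Big(\frac H{Z^2}\Big).
\end{equation}
\end{theorem}

\begin{proof}
Call a pair $(u,v)$ of words of length $n$ in $e_1,\dots,e_d$ {\em balanced}
if the two walks have the same endpoint. Their number is $\zeta_n=[x^n]Z$. A
balanced pair factors uniquely into {\em prime} pairs, whose walks meet only
at their ends, so the prime pairs have generating function $1-1/Z$. They
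consist of the $d$ pairs $(e_i,e_i)$ and two copies of each staircase polygon.
Summing $rx^n$ over them gives $2\RGf^{\rm Stair}_{d,1}+dx$.

Let $U_s,V_s$ be the positions of the two walks and $M_s=U_s+V_s$. Put
$\epsilon_0=\epsilon_n=\frac12$ and $\epsilon_s=1$ for $0<s<n$. Then
\eqref{eq:r} and the parallelogram law give
\[
r=\sum_{s<s'}\epsilon_s\epsilon_{s'}|M_{s'}-M_s|^2+n\sum_s|U_s-V_s|^2 .
\]
Let $\mu_i=u_i+v_i-\frac2d\mathbf1$, so that
$(u_i+v_i)\cdot(u_j+v_j)=\mu_i\cdot\mu_j+4/d$. Also let
$a_{ij}=\min(i,j)-\frac12$ and $b_{ij}=n-\max(i,j)+\frac12$. Since
$\sum_{i,j}a_{ij}b_{ij}=n^2(n^2+2)/12$,
\begin{equation}\label{eq:three}
r=\frac{n^2(n^2+2)}{3d}+\sum_{i,j=1}^na_{ij}b_{ij}\,\mu_i\cdot\mu_j
+n\sum_s|U_s-V_s|^2 .
\end{equation}

We first sum over all balanced pairs of length $n$. Deleting two equal letters
shows that the sum of $u_i\cdot v_j$ is $d\zeta_{n-1}$. The sum of
$u_i\cdot u_i$ is $\zeta_n$. The sum of $u_i\cdot u_j$ is the same for all
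$i\ne j$, and is fixed by $u_i\cdot U_n=u_i\cdot V_n$. Put $\kappa_{ii}=1$ and
$\kappa_{ij}=-1/(n-1)$ for $i\neq j$. We obtain
\begin{align*}
\sum(u_i-v_i)\cdot(u_j-v_j)&=2(\zeta_n-d\zeta_{n-1})\kappa_{ij},\\
\sum\mu_i\cdot\mu_j&=4(d\zeta_{n-1}-\zeta_n/d)
+2(\zeta_n-d\zeta_{n-1})\kappa_{ij}.
\end{align*}
For $n\ge2$ the elementary sums that we need are as follows. The terms with
$\kappa_{ij}$ vanish for $n=1$, because $\zeta_1=d\zeta_0$.
\[
\begin{array}{c|ccc}
c_{ij}&1&a_{ij}&a_{ij}b_{ij}\\ \hline
\sum_{i,j}c_{ij}&n^2&n(2n^2+1)/6&n^2(n^2+2)/12\\
\sum_{i,j}c_{ij}\kappa_{ij}&0&n(n+1)/6&n^2(n+1)/12
\end{array}
\]
We also have $\sum_s\sum_{i,j\le s}\kappa_{ij}=n(n+1)/6$. It follows that,
over all balanced pairs, $\sum_s|U_s-V_s|^2$ has generating function $H$, and
$\sum_{i,j}c_{ij}\,\mu_i\cdot\mu_j$ has generating function $Q_0$, $Q_1$ or
$Q_2$ for the three choices of $c_{ij}$. By reversal, $c_{ij}=b_{ij}$ also
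gives $Q_1$.

Let hats denote the same series over prime pairs. If $i$ and $j$ lie in
different prime factors, $\mu_i\cdot\mu_j$ sums to zero, as one sees by
permuting the axes cyclically in one of the factors. If they lie in the same
factor, the lengths of the prefix and the suffix are added to $a_{ij}$ and
$b_{ij}$. Therefore
\[
H=Z^2\hat H,\quad Q_0=Z^2\hat Q_0,\quad Q_1=Z^2(\hat Q_1+L\hat Q_0),\quad
Q_2=Z^2(\hat Q_2+2L\hat Q_1+L^2\hat Q_0).
\]
Hence $\hat Q_2=(Q_2-2LQ_1+L^2Q_0)/Z^2$. Summing \eqref{eq:three} over prime
pairs gives \eqref{eq:stair}.
\end{proof}

For $d=2$, substituting $Z=(1-4x)^{-1/2}$ in \eqref{eq:stair} gives
\[
\frac{x(1-6x+24x^2-60x^3+64x^4)}{(1-4x)^{7/2}}-x,
\]
in agreement with \cite{J05}. For $d=3$ the series begins $24x^2+429x^3$. This
matches a direct count: there are three squares with $r=8$, and six flat, six
folded and three skew hexagons with $r=33$, $25$ and $27$.

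The denominator in theorem~\ref{thm:main} cannot in general be removed.

\begin{corollary}
The series $\RGf^{\rm Stair}_{3,1}$ is not D-finite.
\end{corollary}

\begin{proof}
The series $Z=Z_3$ satisfies \cite{GP}
\[
x(1-x)(1-9x)Z''+(1-20x+27x^2)Z'+(9x-3)Z=0,
\]
whose exponents at $x=1/9$ are $0,0$. Its coefficients lie between
$9^n/\binom{n+2}2$ and $9^n$, so it is singular at $1/9$. Thus $Z=A+B\lambda$
with $\lambda=\log(1-9x)$, where $A$ and $B\ne0$ belong to the field
$\mathbb K$ of germs meromorphic at $1/9$. Note that $\lambda$ is
transcendental over $\mathbb K$.

By \eqref{eq:stair}, $\RGf^{\rm Stair}_{3,1}=\Phi(\lambda)$ for a rational
function $\Phi$ over $\mathbb K$ whose only possible finite pole is
$\lambda_0=-A/B$. The only term with $Z^5$ in the denominator is
$-\frac43(\theta Z)^4/Z^5$. At $\lambda_0$ the linear polynomial $\theta Z$
takes the value $B(\theta\lambda-\theta\lambda_0)$. This is nonzero, since the
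derivative of a meromorphic germ has no residue. So $\lambda_0$ is a pole. The
continuations $\Phi(\lambda+2\pi{\rm i}m)$, $m\in\ZZ$, have distinct poles and
are therefore linearly independent. They cannot all solve one linear
differential equation.
\end{proof}

\section{The size exponent and the limit law}\label{sec:law}

Limit laws for the area of planar polygons are reviewed by Richard \cite{Ric}.
For convex polygons the rescaled area stays random, with the same law as for
rectangles. The radius of gyration behaves differently. It concentrates, and
the random shape of the polygon shows only in its fluctuations.

\begin{theorem}\label{thm:law}
Fix $d\ge2$ and let $N=2n\to\infty$. The number of convex polygons of
perimeter $N$ is
\begin{equation}\label{eq:count}
p_N\sim\tfrac12(d-1)^{2d}\,n^{d-1}d^{\,2n-3d}.
\end{equation}
For a uniformly chosen one, in distribution and with all moments,
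\begin{equation}\label{eq:law}
\frac{R^2-N^2/(48d)}{N^{3/2}}\longrightarrow\sqrt V\,\mathcal N,\qquad
V=\frac1{48d^4}\sum_{1\le i<j\le d}\psi_{ij}^2(1-\psi_{ij})^2 .
\end{equation}
Here $\psi_{ij}$ is the fractional part of $U_i-U_j$, the $U_i$ are uniform on
$[0,1]$, $\mathcal N$ is standard normal, and $U_1,\dots,U_d,\mathcal N$ are
independent.
\end{theorem}

\begin{proof}
{\em Closed admissible words.} Those which miss an axis number
$O(N^d(d-1)^N)$ and will be negligible. Any other is specified by two pieces
of data. The first is its sequence of axes $c\in\{1,\dots,d\}^N$, in which $i$
occurs an even number $N_i>0$ of times. The second is a residue $k_i$ modulo
$N_i$ for each $i$: the $i$-steps numbered $k_i+1,\dots,k_i+N_i/2$ are the
positive ones. Put $\phi_i=k_i/N_i$. Let $N_i(s)$ be the number of $i$-steps
among the first $s$ steps, and let
\[
W^N_i(u)=N^{-1/2}\big(N_i(\lfloor Nu\rfloor)-Nu/d\big),\qquad 0\le u\le1 .
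\]

Suppose first that the entries of $c$ are independent and uniform. By
Donsker's theorem, $W^N$ tends to a Brownian motion $W$ with covariance
$u(\delta_{ij}/d-1/d^2)$. By Doob's inequality, every moment of the supremum
norm $\|W^N\|$ is bounded in $N$. Given all but the last
$m=\lfloor N^{1/4}\rfloor$ entries, the probability that all $N_i$ are even is
\[
2^{-d}\sum_{\epsilon\in\{\pm1\}^d}\Big(\frac1d\sum_i\epsilon_i\Big)^m
\prod_i\epsilon_i^{N_i(N-m)},
\]
which tends to $2^{1-d}$ uniformly. The last $m$ entries change $W^N$ by
$o(1)$. Moreover $\prod_i(dN_i/N)$ is at most $1$ and tends to $1$ in
probability. So the number of our words is asymptotic to $2^{1-d}(N/d)^dd^N$.

From now on choose one of these words uniformly. The law of $c$ then has a
bounded density with respect to the previous law, and by the estimates just
made both statements about $W^N$ remain true. Given $c$, the $k_i$ are
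independent and uniform. With $f(u)=\dist(u,\ZZ)$, the $i$th coordinate of
$\omega_{\lfloor Nu\rfloor}$ is, up to an additive constant,
\begin{equation}\label{eq:shape}
N_i\,f\big(u+\eta_i(u)-\phi_i\big),\qquad
\eta_i(u)=\frac{\sqrt N}{N_i}B^N_i(u),\qquad B^N_i(u)=W^N_i(u)-uW^N_i(1).
\end{equation}

{\em Self-intersections.} Let $E$ be the event that no step is followed,
cyclically, by its opposite. Simple words lie in $E$. We show that the
probability of lying in $E$ without being simple tends to $0$.

Fix $\varepsilon>0$. With probability $1-O(\varepsilon)-o(1)$ we have
$\dist(\phi_i-\phi_j,\frac12\ZZ)\ge\varepsilon$ for all $i\ne j$. The curve
$u\mapsto(f(u-\phi_i))_i$ is then injective on $\mathbb R/\ZZ$, since a double
point $u\neq v$ requires $u+v\equiv2\phi_i$ for every $i$. By compactness in
$(u,v,\phi)$ and by \eqref{eq:shape}, outside a further event of probability
$o(1)$ every self-intersection closes an arc of fewer than $\varepsilon N/4$
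steps. If this arc uses axis $i$, it contains $i$-steps of both signs. It
therefore contains a vertex $\omega_s$ at which coordinate $i$ is extreme, and
for such a vertex $s/N$ is within $o(1)$ of $\phi_i+\frac12\ZZ$. So the arc
uses only one axis, and $E$ fails. Now let $\varepsilon\to0$.

{\em The probability of $E$.} Let $b_{i,l}$ be $0$ if the $i$-steps numbered
$l$ and $l+1$ modulo $N_i$ are cyclically adjacent in the word, and $1$
otherwise. For intervals $I_1,\dots,I_d\subset[0,1)$,
\begin{equation}\label{eq:cond}
\Pr\big(E,\ \phi\in I_1\times\dots\times I_d\ \big|\ c\big)
=\prod_{i=1}^d\frac1{N_i}\sum_{l/N_i\in I_i}b_{i,l}\,b_{i,l+N_i/2}.
\end{equation}
Given $N_1,\dots,N_d$, the positions of the $i$-steps form a uniform random
subset. So any $j$ specified $b_{i,l}$ with $1\le l<N_i$ all vanish with
probability $\binom{N-j}{N_i-j}/\binom N{N_i}$, which tends to $d^{-j}$ in
probability. Using this for $j\le4$, Chebyshev's inequality shows that the
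$i$th factor in \eqref{eq:cond} tends to $|I_i|(1-1/d)^2$ in probability.

This limit is deterministic, while $W^N$ is a function of $c$. Hence the word
is simple with probability tending to $(1-1/d)^{2d}$. Conditionally on being
simple, $(W^N,\phi)$ converges to a pair in which $\phi$ is uniform on
$[0,1]^d$ and independent of $W$. The moments of $\|W^N\|$ remain bounded.
Each polygon corresponds to $2N$ words, and \eqref{eq:count} follows.

{\em The radius of gyration.} By \eqref{eq:r}, $R^2$ is the sum over $i$ of
the variance of \eqref{eq:shape} for uniform $u$. The function $f$ has mean
$1/4$ and variance $1/48$. Put $g=(f-\frac14)^2-\frac1{48}$. The expansion
$f(u+\eta_i-\phi_i)=f(u-\phi_i)+f'(u-\phi_i)\eta_i$ is exact outside a set of
measure $O(\|\eta_i\|)$, and on that set the error is $O(\|\eta_i\|)$. Hence
\[
\Var_u f(u+\eta_i(u)-\phi_i)=\frac1{48}
+\int_0^1g'(u-\phi_i)\eta_i(u)\,{\rm d}u+O(\|\eta_i\|^2).
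\]
Since $\sum_iW^N_i(1)=0$, we have $\sum_iN_i^2=N^2/d+N\sum_iW_i^N(1)^2$.
Therefore
\[
\frac{R^2-N^2/(48d)}{N^{3/2}}=\frac1d\sum_i\int_0^1g'(u-\phi_i)B^N_i(u)\,{\rm d}u
+O\big(N^{-1/2}\|W^N\|^2\big),
\]
with a deterministic implied constant. The main term is continuous in
$(W^N,\phi)$ and is $O(\|W^N\|)$. So we have convergence in distribution and
of all moments.

Write $g_i(u)=g(u-\phi_i)$. As $g$ is periodic with mean zero, integration by
parts turns the limit into $-\frac1d\sum_i\int_0^1g_i\,{\rm d}W_i$. Given
$\phi$, this is a centred Gaussian variable of variance
\[
\frac1{d^2}\int_0^1\Big[\frac1d\sum_ig_i^2-\frac1{d^2}\Big(\sum_ig_i\Big)^2\Big]
=\frac1{d^4}\sum_{i<j}\int_0^1(g_i-g_j)^2 .
\]
Finally $g(u)=\frac14(y^2-y+\frac16)$, where $y$ is the fractional part of
$2u$. Let $\psi$ be the fractional part of $2\phi_i-2\phi_j$. Then $g_i-g_j$
is piecewise linear, and each piece runs between the values
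$\pm\psi(1-\psi)/4$. Its mean square is $\psi^2(1-\psi)^2/48$, which gives
\eqref{eq:law} with $U_i=2\phi_i$ modulo $1$.
\end{proof}

Convex polygons thus have $\alpha=d+2$ and $\nu=1$ in every dimension, with
\[
\langle R^2\rangle_N=\frac{N^2}{48d}+o(N^{3/2}),\qquad
\Var R^2\sim\frac{(d-1)N^3}{2880\,d^3}.
\]
The $\psi_{ij}$ are pairwise independent, so the limit law has kurtosis
$3+18/(7d(d-1))$ and is never Gaussian. In the plane
theorem~\ref{thm:law} fixes the leading singularity in
theorem~\ref{thm:plane}:
\[
\RGf^{\rm Convex}_{2,k}(x)\sim\frac{(4k+1)!}{128\cdot6^k}\,(1-4x)^{-(4k+2)}
\qquad(x\uparrow1/4).
\]
The amplitudes $1/128$ for $k=0$ and $5/32$ for $k=1$ agree with the formulas
in \cite{DV} and \cite{J05}.

For convex polygons the numerators in theorem~\ref{thm:main} are given by the
recursion \eqref{eq:rec}, and we have not expanded them. Nor have we excluded
the poles at $x=0$ and $x=1$ that theorem~\ref{thm:plane} allows, although
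they are absent from the known formulas for $k=0$ and $k=1$.

\end{document}
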